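\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essosc}{ess\,osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tail}{\mathrm{Tail}_\infty}
\newcommand{\T}{\mathcal{T}}
\allowdisplaybreaks

\begin{document}

\title[A short proof of regularity for mixed parabolic equations]
{A short proof of regularity for mixed local and nonlocal parabolic $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Fang, Shang and Zhang on the local boundedness ($p>1$) and H\"older continuity ($p>2$) of weak solutions to
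\[
\partial_tu-\Delta_pu+\mathcal Lu=0,
\]
where $\mathcal L$ is a fractional $p$-Laplacian with a measurable kernel. The proof uses one energy inequality and one De Giorgi iteration. The oscillation is reduced by selecting a single good time and applying the energy inequality to finitely many negative powers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\Omega\subset\R^N$ be a bounded domain and $Q_T=\Omega\times(0,T)$. The subject of this paper is the interior regularity for
\begin{equation}\label{eq}
\partial_tu-\Delta_pu+\mathcal Lu=0\quad\text{in }Q_T,\qquad 1<p<\infty.
\end{equation}
Here $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ and, with $J_p(a,b)=|a-b|^{p-2}(a-b)$,
\[
\mathcal Lu(x,t)=\mathrm{P.V.}\int_{\R^N}J_p\big(u(x,t),u(y,t)\big)K(x,y,t)\,dy.
\]
The kernel is measurable and symmetric in $x,y$, and for some $s\in(0,1)$ and $\Lambda\ge1$,
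\begin{equation}\label{kernel}
\Lambda^{-1}|x-y|^{-N-sp}\le K(x,y,t)\le\Lambda|x-y|^{-N-sp}.
\end{equation}

We begin with the existing proofs. For the local equation with $p>2$, H\"older continuity is due to DiBenedetto, who used intrinsic scaling and a separate analysis of two alternatives; see \cite{D93}. Gianazza-Surnachev-Vespri \cite{GSV} replaced the alternatives by the expansion of positivity. The purely nonlocal equation was studied by Ding-Zhang-Zhou \cite{DZZ}, Liao \cite{L}, Adimurthi-Prasad-Tewary \cite{APT} and, recently, Kumagai-Wang-Zhang \cite{KWZ}.

For the mixed equation \eqref{eq}, Fang-Shang-Zhang \cite{FSZ} obtained local boundedness and, when $p>2$, H\"older continuity. They use a Caccioppoli inequality, a logarithmic lemma, three De Giorgi iterations and an interpolation argument, and refer to \cite{DZZ} for several steps. Garain-Kinnunen \cite{GK} proved boundedness for more general equations. Shang-Zhang \cite{SZ}, following \cite{L}, treated the H\"older continuity of bounded solutions for all $p>1$. Their proof combines two De Giorgi lemmas, a lemma propagating measure information in time, a measure shrinking lemma, and a control of the tail along the iteration. Our purpose is to prove all three theorems of \cite{FSZ} by a much shorter argument, without quoting any regularity theorem.

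To state the results, let $L^{p-1}_{sp}(\R^N)$ be the space of measurable $f$ with $\int_{\R^N}|f|^{p-1}(1+|x|^{N+sp})^{-1}dx<\infty$. As in \cite{FSZ}, we use the following version of the tail of \cite{DKP}:
\[
\Tail(u;x_0,r,I)=\esssup_{t\in I}\left(r^p\int_{\R^N\setminus B_r(x_0)}\frac{|u(x,t)|^{p-1}}{|x-x_0|^{N+sp}}\,dx\right)^{\frac1{p-1}}.
\]

\begin{definition}\label{def}
We call $u$ a local weak subsolution of \eqref{eq} if, for each $I=[t_1,t_2]\subset(0,T)$,
\[
u\in L^p(I;W^{1,p}_{\rm loc}(\Omega))\cap C(I;L^2_{\rm loc}(\Omega))\cap L^\infty(I;L^{p-1}_{sp}(\R^N))
\]
and
\[
\int_\Omega u\varphi\,dx\Big|_{t_1}^{t_2}+\int_I\int_\Omega\big(|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi-u\,\partial_t\varphi\big)\,dxdt+\int_I\mathcal E(u,\varphi,t)\,dt\le0
\]
whenever $0\le\varphi\in L^p(I;W^{1,p}(\Omega))\cap W^{1,2}(I;L^2(\Omega))$ has compact spatial support in $\Omega$. Here
\[
\mathcal E(u,\varphi,t)=\frac12\int_{\R^N}\int_{\R^N}J_p\big(u(x,t),u(y,t)\big)\big(\varphi(x,t)-\varphi(y,t)\big)K(x,y,t)\,dxdy.
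\]
If both $u$ and $-u$ are subsolutions, $u$ is a local weak solution.
\end{definition}

The definition in \cite{FSZ} is printed with $W^{s,p}$. Since it involves $\nabla u$ and $\nabla\varphi$, we read this as $W^{1,p}$, as do \cite{GK,SZ}. Write $a\vee b=\max\{a,b\}$ and, for a given point $(x_0,t_0)$,
\[
Q_{\rho,\tau}=B_\rho(x_0)\times(t_0-\tau,t_0+\tau),\quad Q_\rho=Q_{\rho,\rho^p},\quad Q^-_\rho=B_\rho(x_0)\times(t_0-\rho^p,t_0).
\]

\begin{theorem}[Local boundedness]\label{thm-b}
Let $p>1$, $m\ge p\vee2$ and $\lambda:=N(p-2)+pm>0$. Let $u\in L^m_{\rm loc}(Q_T)$ be a local weak subsolution of \eqref{eq}, and let $Q_R^-\Subset Q_T$ with $R\in(0,1)$. Then, with $A=\fint_{Q_R^-}u_+^m\,dxdt$ and $C=C(N,p,s,\Lambda,m)$,
\begin{equation}\label{sup1}
\esssup_{Q^-_{R/2}}u\le\Tail(u_+;x_0,R/2,[t_0-R^p,t_0])+C\Big(A^{\frac p\lambda}\vee A^{\frac1{m+2-p}}\Big).
\end{equation}
If $p>2N/(N+2)$, one may take $m=p\vee2$ for every subsolution, and then, with $\kappa=1+2/N$,
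\begin{equation}\label{sup2}
\esssup_{Q^-_{R/2}}u\le\Tail(u_+;x_0,R/2,[t_0-R^p,t_0])+\Big(CA^{\frac p{N(p\kappa-m)}}\Big)\vee1.
\end{equation}
\end{theorem}

Estimate \eqref{sup2} is \cite[Theorem 1.2]{FSZ}. For $p\le2N/(N+2)$, estimate \eqref{sup1} is \cite[Theorem 1.3]{FSZ}, because the number $\beta=N(m-p\kappa)/(N+p)$ used there satisfies
\[
(N+p)(m-2-\beta)=\lambda,\qquad (N+p)(m-p-\beta)=p(m+2-p).
\]
In that range \cite{FSZ,GK} also assume that $u$ is a limit of bounded subsolutions. We do not need this assumption. For local systems in the same range, see \cite{BDGL}.

The main result is \cite[Theorem 1.4]{FSZ}.

\begin{theorem}[H\"older continuity]\label{thm-h}
Let $p>2$. There are $\alpha,c\in(0,1)$ and $C\ge1$, depending only on $N,p,s,\Lambda$, with the following property. Let $u$ be a local weak solution of \eqref{eq}, let $Q_R\Subset Q_T$ with $R\in(0,1)$, and put
\[
M=\Tail(u;x_0,R/2,[t_0-R^p,t_0+R^p])+\left(\fint_{Q_R}|u|^p\,dxdt\right)^{\frac12}\vee1.
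\]
Then, with $d=cM^{2-p}\in(0,1)$,
\begin{equation}\label{holder}
\essosc_{Q_{\rho,d\rho^p}}u<C\Big(\frac\rho R\Big)^\alpha M\qquad\text{for all }\rho\in(0,R/2).
\end{equation}
\end{theorem}

The dependence of $d$ on $M$ is not displayed in the statement in \cite{FSZ}, but it is the one chosen in the proof there. Remark \ref{rem} shows that it cannot be improved.

Here is the idea. Normalize so that $|u|\le H$ with $H$ large, and let $w=H+1\pm u$ and $z=w^{2-p}$. The time derivative contributes only $\int z\,dx$ to the logarithmic estimate for $w$, and $z\le1$ because $p>2$. The estimate is therefore independent of $H$. It gives one time and one sign for which $\int z\,dx$ is as small as we like. From that time on, the energy inequality says, up to cut-offs, that
\[
\frac d{dt}\int z^j\,dx\le C\int z^{j-1}\,dx,\qquad j=1,\dots,N.
\]
So $\int z^N dx\le C\delta^N$ throughout an interval of length comparable to $\delta$. On such an interval De Giorgi's lemma requires only a bound of order $\delta^{N/p}$, and the oscillation drops. This replaces the propagation lemma, the shrinking lemma and the second De Giorgi lemma. Also, since $sp<p$, the tail can be estimated once, before the iteration starts.

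The ingredients have a long history. Combining a logarithmic estimate, Poincar\'e's inequality and a supremum bound is Moser's idea \cite{M60,M64}. Energy estimates for negative powers go back to \cite{M64} and were used for degenerate equations by Kuusi \cite{K}. Logarithmic estimates with tails appear in \cite{DKP,DZZ,FSZ}. The level set iteration and the intrinsic scaling are those of De Giorgi and DiBenedetto \cite{D93}. The nonlocal term is treated as one of lower order in \cite{DM}, and its energy is discarded in \cite{GK}. What we have not found in the literature is the reduction of oscillation just described, which is Lemma \ref{lem-osc}.

Section \ref{sec2} fixes the scaling and recalls two classical inequalities. The energy inequality is derived in Section \ref{sec3}. Theorem \ref{thm-b} is proved in Section \ref{sec4} and Theorem \ref{thm-h} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

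\subsection{Notation and scaling}
We write $B_\rho=B_\rho(0)$, $f_+=f\vee0$ and $(f)_B=\fint_Bf\,dx$. Constants $C$ depend only on $N,p,s,\Lambda$ and on the exponent $a$ or $m$ when one is present.

Let $u$ be a subsolution, $r\in(0,1]$, $k>0$ and $\ell\in\R$. Then
\begin{equation}\label{scale}
v(x,t)=k^{-1}\big(u(x_0+rx,\,t_0+k^{2-p}r^pt)-\ell\big)
\end{equation}
is a subsolution for the kernel $r^{N+p}K(x_0+rx,x_0+ry,t_0+k^{2-p}r^pt)$. Calling this kernel $K$ again, we have, with $\varepsilon=r^{p-sp}$,
\begin{equation}\label{upper}
0\le K(x,y,t)\le\varepsilon\Lambda|x-y|^{-N-sp},\qquad0<\varepsilon\le1.
\end{equation}
Put $\T(v;I)=\varepsilon^{1/(p-1)}\Tail(v;0,1,I)$. A change of variables gives
\begin{equation}\label{tailscale}
\T(v;I)=k^{-1}\Tail(u-\ell;x_0,r,t_0+k^{2-p}r^pI),
\end{equation}
and the same identity holds for $v_+$ and $(u-\ell)_+$.

For a compact interval $I$, a \emph{rescaled (sub)solution in $B_\rho\times I$} means a (sub)solution in an open cylinder containing $\overline B_\rho\times I$, for a symmetric kernel satisfying \eqref{upper}. No constant below depends on $\varepsilon$.

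\subsection{Sobolev inequalities}
We use the Gagliardo-Nirenberg inequality \cite{N} and Poincar\'e's inequality in the following form.

\begin{lemma}
Let $p>1$, $q\ge1$, $1\le\rho\le4$ and $f\in W^{1,p}(B_\rho)\cap L^q(B_\rho)$. Then
\begin{gather}
\int_{B_\rho}|f|^{p(1+\frac qN)}dx\le C(N,p,q)\int_{B_\rho}\big(|\nabla f|^p+|f|^p\big)\,dx\,\left(\int_{B_\rho}|f|^q\,dx\right)^{\frac pN},\label{GN}\\
\int_{B_\rho}|f-(f)_{B_\rho}|^p\,dx\le C(N,p)\int_{B_\rho}|\nabla f|^p\,dx.\label{P}
\end{gather}
\end{lemma}

\section{Energy estimates}\label{sec3}

The following inequality covers positive and negative powers at once. The exponent $a=2$ gives the Caccioppoli inequality, and $a=2-p<0$ gives the logarithmic estimate.

\begin{lemma}[Energy inequality]\label{lem-e}
Let $1\le\rho<r\le4$ and $I=[t_1,t_2]$. Let $v$ be a rescaled subsolution in $B_r\times I$ with $\T(v_+;I)\le1$. Assume that either
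\begin{enumerate}
\item[(i)] $a\ge2$ and $w=v_+$, or
\item[(ii)] $a<0$ and $w=-v\ge1$ in $B_r\times I$.
\end{enumerate}
Then, for every Lipschitz function $\eta:I\to[0,1]$,
\begin{align*}
&\sup_{t\in I}\,\eta(t)\int_{B_\rho}w^a\,dx+\int_I\int_{B_\rho}\eta\,w^{a-2}|\nabla w|^p\,dxdt\\
&\qquad\le C\eta(t_1)\int_{B_r}w^a(x,t_1)\,dx+C\int_I\int_{B_r}\left(|\eta'|w^a+\frac{w^{a-1}+w^{a+p-2}}{(r-\rho)^{N+p}}\right)dxdt.
\end{align*}
\end{lemma}

\begin{proof}
In case (i), fix $n\ge1$ and let $g(\xi)=\xi_+\min\{\xi_+,n\}^{a-2}$ and $G(\xi)=\int_0^\xi g$. In case (ii), let $g(\xi)=((-\xi)\vee1)^{a-1}$, and let $G$ be the primitive of $g$ equal to $|\xi|^a/|a|$ for $\xi\le-1$. In both cases $g$ is nonnegative, nondecreasing and Lipschitz. Moreover, $g(\xi)/\xi$ is nondecreasing on $(0,\infty)$ in case (i), and $|\xi|g(\xi)$ is nondecreasing on $(-\infty,-1]$ in case (ii). Hence, for $\zeta<\xi$ in the respective half-line,
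\begin{equation}\label{g}
\frac{\xi-\zeta}{|\xi|\vee|\zeta|}\le1-\frac{g(\zeta)}{g(\xi)}.
\end{equation}
In particular $g'(\xi)\ge g(\xi)/|\xi|$ there, wherever $g'$ exists.

Take $\psi\in C_0^\infty(B_{(r+\rho)/2})$ with $0\le\psi\le1$, $\psi=1$ in $B_\rho$ and $|\nabla\psi|\le C/(r-\rho)$. Write
\[
\langle\mathcal A(t),\varphi\rangle=\int_{B_r}|\nabla v|^{p-2}\nabla v\cdot\nabla\varphi\,dx+\mathcal E(v,\varphi,t).
\]
Testing with $g(v)\psi^p\eta$ gives, for every $\tau\in I$,
\begin{equation}\label{test}
\eta\int_{B_r}G(v)\psi^p\,dx\Big|_{t_1}^{\tau}+\int_{t_1}^\tau\eta\,\langle\mathcal A,g(v)\psi^p\rangle\,dt\le\int_{t_1}^\tau\int_{B_r}\eta'G(v)\psi^p\,dxdt.
\end{equation}
To justify this, note that $\mathcal A$ is $L^{p'}$ in time with values in $W^{-1,p'}(B_r)$, by the embedding $W^{1,p}\subset W^{s,p}$ on a slightly larger ball and the finiteness of the tail. Time-independent test functions on $[t,t+h]$ show that the Steklov averages satisfy $\partial_tv_h+\mathcal A_h\le0$. Test this with $g(v_h)\psi^p\eta$ and let $h\to0$. Then $v_h\to v$ in $C(I;L^2(B_r))$, $\mathcal A_h\to\mathcal A$ strongly, and $g(v_h)\psi^p\to g(v)\psi^p$ weakly in $L^p(I;W_0^{1,p}(B_r))$, which yields \eqref{test}.

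We now bound $\langle\mathcal A,g(v)\psi^p\rangle$ from below at a fixed time. We abbreviate $v_x=v(x,t)$, $g_x=g(v_x)$, $\psi_x=\psi(x)$, and read $g(v)/|v|$ as $0$ where $v=0$.

\emph{The local term.} By $g'(\xi)\ge g(\xi)/|\xi|$ and Young's inequality, a.e.\ in $B_r$,
\begin{align*}
|\nabla v|^{p-2}\nabla v\cdot\nabla(g(v)\psi^p)
&\ge\frac{g(v)}{|v|}\Big(|\psi\nabla v|^p-p|\psi\nabla v|^{p-1}|v\nabla\psi|\Big)\\
&\ge\frac{g(v)}{2|v|}|\psi\nabla v|^p-\frac{C|v|^{p-1}g(v)}{(r-\rho)^p}.
\end{align*}

\emph{Pairs $x,y\in B_r$.} By symmetry let $v_x>v_y$, so that $g_x\ge g_y$. The integrand
\[
D=(v_x-v_y)^{p-1}(g_x\psi_x^p-g_y\psi_y^p)
\]
matters only where it is negative. There $g_y>0$ and $\psi_x^p/\psi_y^p<g_y/g_x\le1$. With $S=|v_x|\vee|v_y|$, \eqref{g} gives
\[
\frac{v_x-v_y}S\le1-\frac{g_y}{g_x}\le1-\frac{\psi_x^p}{\psi_y^p}\le p\,\frac{\psi_y-\psi_x}{\psi_y}.
\]
Also $g_y\psi_y^p-g_x\psi_x^p\le pg_y\psi_y^{p-1}(\psi_y-\psi_x)$. Therefore
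\[
-D\le p^pS^{p-1}g_y(\psi_y-\psi_x)^p\le C\big(|v_x|^{p-1}g_x+|v_y|^{p-1}g_y\big)\frac{|x-y|^p}{(r-\rho)^p}.
\]
Since $\int_{B_r}|x-y|^pK\,dy\le C$, these pairs contribute at least $-C(r-\rho)^{-p}\int_{B_r}|v|^{p-1}g(v)\,dx$.

\emph{Pairs $x\in\operatorname{supp}\psi$, $y\notin B_r$.} Here $|x-y|\ge(r-\rho)|y|/8$ and
\[
J_p(v_x,v_y)\ge-C\big((v_y)_+^{p-1}+|v_x|^{p-1}\big).
\]
By \eqref{upper} and $\T(v_+;I)\le1$, these pairs and the symmetric ones contribute at least $-C(r-\rho)^{-N-sp}\int_{B_r}(1+|v|^{p-1})g(v)\,dx$.

Altogether,
\[
\langle\mathcal A,g(v)\psi^p\rangle\ge\frac12\int_{B_\rho}\frac{g(v)}{|v|}|\nabla v|^p\,dx-\frac C{(r-\rho)^{N+p}}\int_{B_r}(1+|v|^{p-1})g(v)\,dx.
\]
Insert this in \eqref{test}. In case (ii), $g(v)=w^{a-1}$ and $G(v)=w^a/|a|$, so the lemma follows. In case (i), $g(v)\uparrow w^{a-1}$ and $G(v)\uparrow w^a/a$ as $n\to\infty$, and it follows by monotone convergence.
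\end{proof}

\section{Local boundedness}\label{sec4}

The next lemma serves for both theorems. In both, the dependence on the length of the cylinder is what matters.

\begin{lemma}[De Giorgi lemma]\label{lem-dg}
Let $p,m$ be as in Theorem \ref{thm-b}. There is $\nu=\nu(N,p,s,\Lambda,m)>0$ such that the following holds. Let $\theta>0$ and $I=[-2\theta,0]$, and let $v$ be a rescaled subsolution in $B_2\times I$ with
\[
\T(v_+;I)\le1,\qquad\int_I\int_{B_2}v_+^m\,dxdt\le\nu\min\{1,\theta\}^{1+\frac Np}.
\]
Then $v\le1$ a.e.\ in $B_1\times(-\theta,0)$.
\end{lemma}

\begin{proof}
Let $a=\min\{m,m+2-p\}\ge2$ and $m_*=a+p-2+pa/N$. The exponents $a-1$, $a$ and $a+p-2$ lie in $(0,m]$. Also $m_*>m$, since $m_*-m$ equals $\lambda/N$ if $p\le2$ and $pa/N$ if $p>2$. Put $\Theta=\min\{1,\theta\}$ and, for $j\ge0$,
\[
\rho_j=1+2^{-j},\quad I_j=[-\rho_j\theta,0],\quad k_j=1-2^{-j},\quad Y_j=\int_{I_j}\int_{B_{\rho_j}}(v-k_j)_+^m\,dxdt.
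\]
Fix $j$, and let $\tilde k=(k_j+k_{j+1})/2$ and $w=(v-\tilde k)_+$. As $\tilde k-k_j=k_{j+1}-\tilde k=2^{-j-2}$,
\begin{equation}\label{cheb}
w^e\le2^{(j+2)m}(v-k_j)_+^m\quad(0<e\le m),\qquad(v-k_{j+1})_+^m\le2^{(j+2)m_*}w^{m_*}.
\end{equation}
Apply Lemma \ref{lem-e}(i) to $v-\tilde k$ on $I_j$ with radii $\rho_{j+1}<\rho_j$, choosing $\eta(-\rho_j\theta)=0$, $\eta=1$ on $I_{j+1}$ and $|\eta'|\le2^{j+1}/\theta$. With $f=w^{(a+p-2)/p}$, the first inequality in \eqref{cheb} gives
\[
\sup_{I_{j+1}}\int_{B_{\rho_{j+1}}}w^a\,dx+\int_{I_{j+1}}\int_{B_{\rho_{j+1}}}\big(|\nabla f|^p+f^p\big)\,dxdt\le C2^{(N+p+m)j}\,\frac{Y_j}\Theta.
\]
Now use \eqref{GN} with $q=pa/(a+p-2)\ge1$, for which $f^q=w^a$ and $f^{p(1+q/N)}=w^{m_*}$. Integrating in time and using the second inequality in \eqref{cheb}, we get
\[
Y_{j+1}\le Cb^j(Y_j/\Theta)^{1+\frac pN},\qquad b=b(N,p,m)>1.
\]
Thus $Z_j=\Theta^{-1-N/p}Y_j$ satisfies $Z_{j+1}\le Cb^jZ_j^{1+p/N}$ and $Z_0\le\nu$. For $\nu=C^{-N/p}b^{-N^2/p^2}$, induction gives $Z_j\le\nu b^{-jN/p}\to0$, which proves the lemma.
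\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-b}}]
Let $k$ be any number larger than the right-hand side of \eqref{sup1}. Define $v$ by \eqref{scale} with $r=R/2$ and $\ell=0$, and let $\theta=k^{p-2}$ and $I=[-2\theta,0]$. The cylinder $B_2\times I$ corresponds to a part of $\overline{Q_R^-}$, and $B_1\times(-\theta,0)$ corresponds to $Q_{R/2}^-$. So $\T(v_+;I)\le1$ by \eqref{tailscale}, and
\[
\int_I\int_{B_2}v_+^m\,dxdt\le C'k^{p-2-m}A,\qquad C'=C'(N,p).
\]
Lemma \ref{lem-dg} therefore applies provided $C'A\le\nu\min\{k^{m+2-p},k^{\lambda/p}\}$. This holds if the constant in \eqref{sup1} is large enough. Hence $u\le k$ in $Q_{R/2}^-$, which proves \eqref{sup1}.

If $p>2N/(N+2)$ and $m=p\vee2$, then $\lambda>0$, and $u\in L^m_{\rm loc}$ by Definition \ref{def}. The number $e=p/(N(p\kappa-m))$ is the larger exponent in \eqref{sup1}:
\[
e=\frac1{m+2-p}=\frac12\ge\frac p\lambda\quad\text{if }p\ge2,\qquad e=\frac p\lambda>\frac12>\frac1{m+2-p}\quad\text{if }p<2.
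\]
Since $CA^{e'}\le(C^{e/e'}A^e)\vee1$ for $0<e'\le e$, estimate \eqref{sup2} follows.
\end{proof}

\section{Local H\"older continuity}\label{sec5}

From now on $p>2$. We first reduce the oscillation at unit scale.

\begin{lemma}[Reduction of oscillation]\label{lem-osc}
There are $\delta\in(0,\frac12]$ and $H\ge2$, depending only on $N,p,s,\Lambda$, such that the following holds. Let $I=[-4\delta,\delta]$, and let $v$ be a rescaled solution in $B_4\times I$ with $|v|\le H$ there and $\T(v;I)\le1$. Then
\[
\essosc_{B_1\times(-\delta,\delta)}v\le2H-1.
\]
\end{lemma}

\begin{proof}
The constants $C$ below depend on neither $\delta$ nor $H$. We choose $H$ in terms of $\delta$ in Step 1 and fix $\delta$ in Step 3. Put
\[
w=H+1+v,\qquad\bar w=H+1-v.
\]
Both are at least $1$ in $B_4\times I$. The functions $-w$ and $-\bar w$ are subsolutions whose positive parts are at most $|v|$ on all of $\R^N\times I$. So Lemma \ref{lem-e}(ii) applies to $w$ and $\bar w$; we always take $\eta\equiv1$. In $B_4\times I$ let $z=w^{2-p}\in(0,1]$.

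\smallskip
\textbf{Step 1: a good time.} For $a=2-p$, each of $w^a$, $w^{a-1}$, $w^{a+p-2}$ is at most $1$, and likewise for $\bar w$. Lemma \ref{lem-e} gives
\[
\int_I\int_{B_3}\big(|\nabla\log w|^p+|\nabla\log\bar w|^p\big)\,dxdt\le C.
\]
Hence there is $t_*\in(-4\delta,-3\delta)$ such that $f=\log(w/\bar w)(\cdot,t_*)$ belongs to $W^{1,p}(B_3)$ and $\int_{B_3}|\nabla f|^p\,dx\le C/\delta$. Replacing $v$ by $-v$ changes the sign of $f$, so we may assume $(f)_{B_3}\ge0$. Where $w(\cdot,t_*)\le\sqrt H$, we have $\bar w=2H+2-w\ge H$ and thus $f\le-\frac12\log H$. By \eqref{P},
\[
\big|\{x\in B_3:w(x,t_*)\le\sqrt H\}\big|\le\frac C{\delta(\log H)^p}.
\]
Consequently, for $H=H(\delta,N,p,s,\Lambda)$ large enough,
\begin{equation}\label{good}
\int_{B_3}z(x,t_*)\,dx\le\frac C{\delta(\log H)^p}+|B_3|H^{\frac{2-p}2}\le\delta^N.
\end{equation}

\smallskip
\textbf{Step 2: later times.} For $j=0,\dots,N$ let
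\[
E_j=\sup_{t_*\le t\le\delta}\int_{B_{3-j/N}}z^j(x,t)\,dx.
\]
For $j\ge1$, apply Lemma \ref{lem-e} on $[t_*,\delta]$ with $a=j(2-p)$ and radii $3-j/N$ and $3-(j-1)/N$. Since $w^a=z^j\le z$ and $w^{a-1}\le w^{a+p-2}=z^{j-1}$, \eqref{good} yields
\[
E_j\le C\delta^N+C\delta E_{j-1}.
\]
Starting from $E_0=|B_3|$, after $N$ steps we have $E_N\le C\delta^N$.

\smallskip
\textbf{Step 3: the pointwise bound.} The subsolution $3-w=2-H-v$ satisfies $(3-w)_+\le|v|$ everywhere, so $\T((3-w)_+;I)\le1$. In $B_2\times I$ we have $(3-w)_+^p\le Cz^N$, because the left side vanishes unless $1\le w<3$. Thus
\[
\int_{-3\delta}^\delta\int_{B_2}(3-w)_+^p\,dxdt\le C\delta E_N\le C\delta^{1+N}\le\nu\delta^{1+\frac Np},
\]
where $\nu$ is the constant of Lemma \ref{lem-dg} for $m=p$, and we fix $\delta$ so small that the last inequality holds. That lemma, with $\theta=2\delta$ and a shift in time, gives $3-w\le1$ in $B_1\times(-\delta,\delta)$. So $1-H\le v\le H$ there.
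\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-h}}]
Apply \eqref{sup2} to $u$ and $-u$ in the two backward cylinders of radius $R$ with vertices $(x_0,t_0)$ and $(x_0,t_0+(R/2)^p)$. Both lie in $Q_R$, so
\[
|u|\le k_0:=C_0M\quad\text{in }Q_{R/2},\qquad C_0=C_0(N,p,s,\Lambda)\ge1.
\]
Let $I_0$ be the time interval of $Q_{R/2}$. If $|\ell|\le k_0$, then $|u-\ell|\le2k_0+|u|\chi_{\R^N\setminus B_{R/2}(x_0)}$ on $\R^N\times I_0$. For $r\le R/2$ this gives
\[
\Tail(u-\ell;x_0,r,I_0)^{p-1}\le Cr^{p-sp}k_0^{p-1}+C(r/R)^pM^{p-1}.
\]
As $R<1$, there is $C_1=C_1(N,p,s)\ge2$ such that
\begin{equation}\label{tail}
\Tail(u-\ell;x_0,r,I_0)\le C_1(r/R)^\gamma k_0,\qquad\gamma=\frac{p-sp}{p-1}>0.
\end{equation}

With $\delta$ and $H$ from Lemma \ref{lem-osc}, set $\mu=1-\frac1{2H}\ge\frac12$, $\sigma=\min\{\frac18,C_1^{-1/\gamma}\}$ and
\[
k_j=\mu^jk_0,\qquad r_j=\sigma^{j+1}R,\qquad\tau_j=\delta k_j^{2-p}r_j^p,\qquad Q^j=Q_{r_j,\tau_j}.
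\]
Since $k_0\ge1$ and $\tau_{j+1}/\tau_j=\mu^{2-p}\sigma^p\le4^{-p}$,
\[
Q^{j+1}\subset Q_{r_j/4,\,4^{-p}\tau_j}\subset Q^j\subset Q_{R/2}.
\]
We claim that
\begin{equation}\label{decay}
\essosc_{Q^j}u\le2Hk_j\qquad\text{for all }j\ge0.
\end{equation}
This is clear for $j=0$. Suppose it holds for $j$. Let $\ell$ be the mean of the essential supremum and infimum of $u$ in $Q^j$, so that $|\ell|\le k_0$. Define $v$ by \eqref{scale} with $r=r_j/4$ and $k=k_j$. The cylinder $B_4\times[-4\delta,\delta]$ corresponds to a part of $Q^j$, so $|v|\le H$ in it. By \eqref{tailscale} and \eqref{tail},
\[
\T(v;[-4\delta,\delta])\le C_1\sigma^{(j+1)\gamma}\mu^{-j}\le(C_1\mu)^{-j}\le1.
\]
Since $B_1\times(-\delta,\delta)$ corresponds to $Q_{r_j/4,\,4^{-p}\tau_j}$, Lemma \ref{lem-osc} gives
\[
\essosc_{Q^{j+1}}u\le(2H-1)k_j=2Hk_{j+1}.
\]
This proves \eqref{decay}.

Finally, define $\alpha\in(0,\frac13]$ by $\sigma^\alpha=\mu$, and let $d=\delta k_0^{2-p}=\delta C_0^{2-p}M^{2-p}$. If $r_{j+1}<\rho\le r_j$ for some $j\ge0$, then $Q_{\rho,d\rho^p}\subset Q^j$ and $(\rho/R)^\alpha>\mu^{j+2}\ge\mu^j/4$. Hence
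\[
\essosc_{Q_{\rho,d\rho^p}}u\le2H\mu^jk_0<8HC_0\Big(\frac\rho R\Big)^\alpha M.
\]
If $r_0<\rho<R/2$, the oscillation is at most $2k_0$ and $(\rho/R)^\alpha>\mu\ge\frac12$, so the same final bound holds. This is \eqref{holder}.
\end{proof}

\begin{remark}\label{rem}
The order $M^{2-p}$ of $d$ is optimal. In particular, \eqref{holder} is false with $d$ independent of $u$. To see this, let $K=(|x|\vee|y|)^{-N-sp}$ when one of $x,y$ lies in $B_1$ and the other outside $B_2$, and $K=|x-y|^{-N-sp}$ otherwise. Then \eqref{kernel} holds with $\Lambda=2^{N+sp}$. Let $h=\chi_{(0,1)}$, and let $f$ vanish for $t\le0$ and solve
\[
f'=J_p(h,f)\int_{\R^N\setminus B_2}|y|^{-N-sp}\,dy.
\]
Then $0\le f\le1$, $f(1)>0$ and $f(t)=O(t^{-1/(p-2)})$ as $t\to\infty$, so $f\in L^p(\R)$. For $L\ge1$ put $u=Lf(L^{p-2}t)$ for $x\in B_2$ and $u=Lh(L^{p-2}t)$ for $x\notin B_2$. This is a solution in $B_1\times\R$. Take $(x_0,t_0)=(0,0)$ and $R=1/2$. The tail is comparable to $L$ and $\fint_{Q_R}|u|^p\le CL^2$, so $M$ is comparable to $L$. When $d\rho^p=L^{2-p}$, the oscillation of $u$ in $Q_{\rho,d\rho^p}$ equals $Lf(1)$. If $dL^{p-2}\to\infty$ as $L\to\infty$, then $\rho\to0$, and \eqref{holder} fails for any fixed $C$ and $\alpha>0$.
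\end{remark}

\end{document}
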